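\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\def\dual{{\vee}}
\def\ee{{\rm e}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\fL{{\mathfrak L}}
\def\fp{{\mathfrak p}}
\def\one{{\bf 1}}
\def\Fock{{\rm Fock}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Frobenius manifolds on stringy cohomology spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct formal Frobenius manifolds on the $A$ and $B$ stringy cohomology spaces of any pair of dual reflexive Gorenstein cones, for all nondegenerate coefficient functions. This answers a question of Borisov. His rings occur as the tangent algebras along a convergent mirror map, which pulls the Dubrovin connection back to the GKZ connection. The whole potential is parallel with respect to the K\"ahler parameters, and it converges for hypersurfaces of dimension at least three without non-polynomial deformations. The proof deforms the differential of a lattice vertex algebra inside its Lie algebra of zero modes.
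\end{abstract}

\maketitle

\section{Introduction}\label{intro}
In genus zero, mirror symmetry predicts an isomorphism of two Frobenius manifolds. One is the big quantum cohomology of a Calabi-Yau manifold, and the other is the extended moduli space of its mirror \cite{BK, Ba}. For the mirror pairs that come from toric geometry, it is difficult even to state this prediction. The varieties are singular, they need not have crepant resolutions, and for some combinatorial data there are no varieties at all. One object that is always available is the stringy cohomology of \cite{BM, B}, which we now recall.

Let $M$ and $N$ be dual lattices of rank $r>0$, with dual reflexive Gorenstein cones $K$ and $K^\dual$. Thus there are $\deg\in M$ and $\deg^\dual\in N$ such that the sets
$$
\Delta=\{m\in K\cap M:m\cdot\deg^\dual=1\},\quad
\Delta^\dual=\{n\in K^\dual\cap N:\deg\cdot\, n=1\}
$$
contain the primitive generators of all rays. We call these generators \emph{vertices}, and we put $\hat c=r-2\deg\cdot\deg^\dual$. A function $f:\Delta\to\CC$ is \emph{nondegenerate} if the elements $\sum_m f(m)(m\cdot n)[m]$, $n\in N$, generate an ideal of finite codimension in $\CC[K]$. The same definition applies to $g:\Delta^\dual\to\CC$.

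Let $\CC[(K\oplus K^\dual)_0]$ be obtained from $\CC[K\oplus K^\dual]$ by setting $[m\oplus n]=0$ whenever $m\cdot n>0$. The space $V=\CC[(K\oplus K^\dual)_0]\otimes\Lambda^*N_\CC$ carries the operators
\begin{align*}
d_{f,g}&=\sum_{m\in\Delta}f(m)[m]\otimes({\rm contr.}m)+\sum_{n\in\Delta^\dual}g(n)[n]\otimes(n\wedge),\\
\widehat d_{f,g}([m\oplus n]\otimes P)&=d_{f,g}([m\oplus n]\otimes P)+[m\oplus n]\otimes(n\wedge P),\\
b_0([m\oplus n]\otimes P)&=[m\oplus n]\otimes({\rm contr.}m)P.
\end{align*}
We give $[m\oplus n]\otimes P$ the degree $2(m-\deg)\cdot\deg^\dual+|P|$, so that $\one=[\deg\oplus\, 0]\otimes 1$ has degree zero. The $B$-space $H_B(X_f,X_g^\dual)$, which we abbreviate to $H_{f,g}$, is the cohomology of $\widehat d_{f,g}$. The $A$-space is the $B$-space of the dual data, so we only discuss the latter.

Borisov \cite{B} proves that for nondegenerate $f$ and $g$
\begin{equation}\label{sum}
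H_{f,g}=\bigoplus_{\theta}R_1(f,\theta)\otimes\widehat{R_1(g,\theta^*)}\otimes\Lambda^{\dim\theta^*}(\CC\theta^*),
\end{equation}
where $\theta$ runs over the faces of $K$ and $\theta^*$ is the dual face; the factors are recalled in Section \ref{koszul}. He shows that these spaces have a flat connection in $g$, given by the better-behaved GKZ system of \cite{BH}. When $f$ and $g$ satisfy a further genericity condition, strong nondegeneracy, he also defines a super-commutative associative product $*$ on $H_{f,g}$. These results leave two questions.

\begin{itemize}
\item Is the product compatible with the connection?
\item The product plays the role of small quantum cohomology. Is there a Frobenius manifold on $H_{f,g}$ which plays the role of big quantum cohomology? This is asked in \cite[Section 6]{B}.
\end{itemize}

We answer both, for all cones and all nondegenerate $f$ and $g$. Since every Frobenius algebra gives a Frobenius manifold with cubic potential, a meaningful answer to the second question has to account for the variation of $f$. For this purpose let $u$ be a variable of degree $2$, and let $\cE_{f,g}$ be the cohomology of $V[u]$ with respect to $\delta=\widehat d_{f,g}+ub_0$. It is a free $\CC[u]$-module whose reduction modulo $u$ is $H_{f,g}$. The GKZ connection in both sets of parameters is
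\begin{equation}\label{nabla}
\nabla=d+u^{-1}\sum_{m\in\Delta}df(m)\,[m]+\sum_{n\in\Delta^\dual}dg(n)\,[n].
\end{equation}
By a \emph{pairing} on $\cE_{f,g}$ we mean a $\CC[u]$-valued form of degree $-2\hat c$ with $(x,uy)=u(x,y)$ and $(y,x)(u)=(-1)^{|x||y|}(x,y)(-u)$. Let $\eta$ be its reduction modulo $u$. A graded section $s:H_{f,g}\to\cE_{f,g}$ is a \emph{good splitting} if $(sa,sb)=\eta(a,b)$. As in \cite{Sa,Ba}, such a choice is needed to fix flat coordinates. The following preliminary result supplies these ingredients.

\medskip\noindent
{\bf Theorem \ref{small}.}
For all nondegenerate $f$ and $g$ the space $H_{f,g}$ is a graded super-commutative Frobenius algebra. Its product $*$ and its form $\eta$ are parallel in $g$, and $\eta$ is the reduction of a natural $\nabla$-flat pairing on $\cE_{f,g}$. For each $f$ there is a good splitting which is parallel over the whole space of nondegenerate $g$.
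\medskip

A \emph{formal Frobenius manifold of charge $\hat c$} on $(H,\eta,\one)$ is a power series $\Phi$ on the superspace $H$ such that $\eta(a\circ b,c)=\partial_a\partial_b\partial_c\Phi$ defines an associative product with unit $\one$. We require $\Phi$ to have degree $6-2\hat c$, where the coordinate $\tau_i$ along a basis vector $a_i$ has degree $2-|a_i|$. This grading is the Euler field. The Dubrovin connection is $d+u^{-1}\sum_i d\tau_i\,(a_i\circ)$. Our main result is the following.

\medskip\noindent
{\bf Theorem \ref{main}.}
Let $f_0$ and $g_0$ be nondegenerate. Every good splitting $s$ canonically determines a formal Frobenius manifold $\Phi$ of charge $\hat c$ on $H=H_{f_0,g_0}$ and a holomorphic germ $\tau:(\CC^\Delta,f_0)\to(H^2,0)$ with the following properties.
\begin{enumerate}
\item All partial derivatives of $\Phi$, composed with $\tau$, converge in a common neighborhood of $f_0$.
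\item The product $\circ$ at the origin is $*$. For $(f,g)$ near $(f_0,g_0)$, the algebra $(H,\circ_{\tau(f)})$ is isomorphic to $(H_{f,g},*)$.
\item The splitting $s$ extends to an isomorphism from the pullback under $(f,g)\mapsto\tau(f)$ of $H[u]$, with its Dubrovin connection and form $\eta$, to $\cE$, with its connection $\nabla$ and pairing.
\item If $g_0$ moves and $s$ is parallel, then $\Phi$ and $\tau$ are parallel. In particular, for the splittings of Theorem \ref{small} the potential is invariant under the monodromy in $g$.
\end{enumerate}
\medskip

For hypersurfaces of dimension at least three without non-polynomial deformations, $\Phi$ itself converges (Corollary \ref{conv}). We do not prove this in general, and we do not compare $\Phi$ with Gromov-Witten potentials.

The closest earlier constructions either start from a smooth variety or see only part of \eqref{sum}. Barannikov and Kontsevich \cite{BK,Ba} use polyvector fields on a smooth Calabi-Yau manifold; the absence of an orbifold version is pointed out in \cite{CR}. The unfolding theorem of Hertling and Manin \cite{HM} requires the Higgs fields to generate the space from one vector, whereas the operators $[m]$ generate from $\one$ only the summand $\theta=K$. The papers \cite{Ir,RS} treat the ambient quantum $D$-module. The papers \cite{LPY,PP} construct Frobenius and flat $F$-manifolds on the primitive cohomology of complete intersections.

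Our method has the following sources. The passage from a semi-infinite variation of Hodge structures to a Frobenius manifold is due to Barannikov \cite{Ba}. The deduction of unobstructedness from degeneration follows an idea of \cite{KKP,Te}. The product and bracket of a topological vertex algebra are those of Lian and Zuckerman \cite{LZ}. However, we have no dGBV algebra to start from, and the homotopy version in \cite{GTV} assumes nonnegative conformal weights, which fails here. We work instead in the Lie algebra of zero modes, where all the identities we need hold strictly.

Section \ref{koszul} collects the elementary properties of $\cE_{f,g}$. Section \ref{voa} compares $V$ with the lattice vertex algebra, and Section \ref{pairing} constructs the pairing. The core of the paper is Section \ref{deform}, where we deform the differential in all directions of $H_{f,g}$. Theorem \ref{main} is proved in Section \ref{frob}, and Section \ref{last} lists what remains open.

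\section{Double Koszul complexes with a parameter}\label{koszul}
Throughout the paper parity is degree modulo $2$, brackets are super-commutators, and signs follow the Koszul rule. Infinite products and power series are formed degree by degree. For instance, $V[[u]]=V[u]$, because the degrees in $V$ are bounded below.

It is immediate that $\delta^2=0$, that $\nabla$ is flat and that it commutes with $\delta$. For a face $\theta$ of $K$, with relative interior $\theta^\circ$, the space $R_1(f,\theta)$ is the image of $\CC[\theta^\circ]$ in the quotient of $\CC[\theta]$ by the logarithmic derivatives of $f|_\theta$. Let $\nu\in M_\CC$ act on $\CC[\theta^*]$ by
$$
\nu[c]=\sum_{n\in\Delta^\dual\cap\theta^*}g(n)(\nu\cdot n)[c+n]+(\nu\cdot c)[c].
$$
Then $\widehat{R_1(g,\theta^*)}$ is the image of $\CC[(\theta^*)^\circ]$ in $\CC[\theta^*]/M_\CC\CC[\theta^*]$. Pick generators $\omega_\theta$ of $\Lambda^{\dim\theta^*}(\CC\theta^*)$ and consider
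$$
Z=\bigoplus_\theta\CC[\theta^\circ\oplus(\theta^*)^\circ]\otimes\omega_\theta\ \subseteq\ V\ \to\ V'=\bigoplus_\theta\CC[\theta\oplus\theta^*]\otimes\Lambda^*N_\CC.
$$
The space $Z$ is annihilated by $d_{f,g}$, $\widehat d_{f,g}$ and $b_0$ for all $f$ and $g$. We use Theorems 3.1 and 4.7 of \cite{B} in the form in which they are proved there.

\begin{theorem}\cite{B,BM}\label{input}
Let $f$ and $g$ be nondegenerate, and take cohomology with respect to either $d_{f,g}$ or $\widehat d_{f,g}$. Every class of $V$ has a representative in $Z$, and every class of $V'$ has one in $\bigoplus_\theta\CC[\theta\oplus\theta^*]\otimes\omega_\theta$. The map $H(V)\to H(V')$ is injective, and for $\widehat d_{f,g}$ its image is the right side of \eqref{sum}. The space $H(V)$ is finite-dimensional, with graded dimensions independent of $f$ and $g$.
\end{theorem}

\begin{lemma}\label{basis}
Every point of the space of nondegenerate pairs has an affine neighborhood $U$ for which there are homogeneous $a_1,\ldots,a_\mu\in Z$ with the following property. Let $A$ be $\cO(U)$ or the residue field of a closed point of $U$. Then the $a_i$ form an $A$-basis of the $\widehat d$-cohomology of $V\otimes A$ and an $A[u]$-basis of the $\delta$-cohomology of $V\otimes A[u]$.
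\end{lemma}

\begin{proof}
Choose monomials $a_i\in Z$ that form a basis of the $d_{f,g}$-cohomology at the given point. Grade $V/\langle a_i\rangle$ by $e=m\cdot\deg^\dual+\deg\cdot\, n\geq0$. The graded pieces are finite-dimensional and $d_{f,g}$ raises $e$ by one. Exactness at a given $e$ is an open condition, and for large $e$ it holds for all nondegenerate pairs. So the quotient is $d$-acyclic at all points of some $U$, and hence over $\cO(U)$. The operators $\widehat d-d$ and $ub_0$ preserve $e$. Therefore the component with the largest $e$ of any $\widehat d$- or $\delta$-cocycle can be removed by a coboundary, and induction finishes the proof.
\end{proof}

\begin{lemma}\label{split}
For each nondegenerate $f$ there is a family of graded sections $H_{f,g}\to\cE_{f,g}$ which is parallel over the space of nondegenerate $g$.
\end{lemma}

\begin{proof}
The representatives for $V'$ in Theorem \ref{input} are killed by $b_0$. By the long exact sequence for multiplication by $u$, the module $H(V'[u],\delta)$ has no $u$-torsion. The map $\cE_{f,g}\to H(V'[u],\delta)$ is injective modulo $u$, so it is injective.

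Choose graded subspaces $C_\theta\subseteq\CC[\theta^\circ]$ that map isomorphically onto $R_1(f,\theta)$. The map
$\bigoplus_\theta C_\theta\otimes\CC[(\theta^*)^\circ]\otimes\omega_\theta\to\cE_{f,g}$
commutes with $\nabla$ in the $g$ directions. In the $\theta$ summand of $V'[u]$ we have
$$
x\otimes\nu y\otimes\omega_\theta=\delta\big(x\otimes y\otimes({\rm contr.}\nu)\omega_\theta\big).
$$
By the injectivity above, our map factors through \eqref{sum}.
\end{proof}

In the next three sections we work over a ring $A$ as in Lemma \ref{basis} and omit $\otimes A$ from the notation. We write $H$ and $\cE$ for the two cohomology modules, and we put $\cH=\cE[u^{-1}]$. We assume that $H\neq0$, since otherwise there is nothing to prove.

\section{Product structure for nondegenerate coefficient functions}\label{voa}
We assume familiarity with vertex algebras and follow the conventions of \cite{Bc,B}. Let $F=\Fock_{M\oplus N}$ be the lattice vertex algebra with the fields $m^{bos}$, $n^{bos}$, $m^{ferm}$, $n^{ferm}$. Write $\ee^{m+n}$ for the ground state of $\Fock_{m\oplus n}$, $\one$ for the vacuum and $T$ for the translation operator. The kernel of $T$ is $A\one$, because an element with a constant field is killed by all nonnegative modes of the free fields. We give $\ee^{m+n}$, $n^{ferm}$, $m^{ferm}$ the degrees $2m\cdot\deg^\dual$, $1$, $-1$, and we give the bosons degree $0$. For dual bases $(m_i)$ and $(n_i)$ put
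\begin{gather*}
G^+=\sum_i n_i^{bos}m_i^{ferm}-T\deg^{ferm},\quad
G^-=\sum_i m_i^{bos}n_i^{ferm}-T(\deg^\dual)^{ferm},\\
q=\sum_{m\in\Delta}f(m)m^{ferm}\ee^m+\sum_{n\in\Delta^\dual}g(n)n^{ferm}\ee^n+G^-.
\end{gather*}
The differential of \cite[Definition 5.8]{B} is $Q=q_{(0)}=D_f+D_g+G^-_{(0)}$, with one summand for each term of $q$. The element $QG^+$ is the conformal vector of the $B$ twist of the $N=2$ structure. Let $L_j$ be its modes and let $b_j=G^+_{(j+1)}$. Then
$$
L_{-1}=T,\quad [Q,b_j]=L_j,\quad [b_i,b_j]=0,\quad [L_i,b_j]=(i-j)b_{i+j}.
$$
The eigenvalue of $L_0$ is called the \emph{weight}, and $F_w$ denotes the corresponding eigenspace. The weight of $\ee^{m+n}$ is $(m+\deg)\cdot n$, that of $n^{ferm}$ is $0$, and the other free fields have weight $1$. The homotopy $b_0$ shows that $F_w$ is $Q$-acyclic for $w\neq0$. The free field OPEs give $Qq=T\sum f(m)\ee^m$ and $L_1q=L_1G^+=0$. They also give, for $m\in\Delta$ and $n\in\Delta^\dual$,
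\begin{equation}\label{ope}
\begin{aligned}
Q\ee^m&=b_0\ee^m=0,&\quad b_{-1}\ee^m&=m^{ferm}\ee^m,\\
b_{-1}\ee^n&=b_0\ee^n=0,& Q\ee^n&=n^{ferm}\ee^n.
\end{aligned}
\end{equation}

Let $W_{m,n}$ be the weight zero part of $\Fock_{(m-\deg)\oplus n}$, and let $W=\bigoplus W_{m,n}=F_0$. Each $W_{m,n}$ has finite rank. It is zero if $m\cdot n>0$, and it is $\Lambda^*N_\CC$ if $m\cdot n=0$. Thus $V=\bigoplus_{m\in K,\,n\in K^\dual}W_{m,n}$. On this subspace $Q=\widehat d_{f,g}$ by \cite[Section 5]{B}, $L_1=0$, and $b_0$ and $\one$ are those of Section \ref{intro}.

\begin{definition}
The \emph{Lie algebra of zero modes} is $\fL=F/(T+L_0)F$, the weight preserving part of the Lie algebra of modes of $F$. The class of $a\in F_w$ is denoted by $o(a)$. It acts on $F$ as $a_{(w-1)}$, and
$$
[o(a),o(c)]=\sum_{j\geq0}\binom{w-1}{j}o(a_{(j)}c).
$$
\end{definition}

We regard $Q=o(q)$, $b_0=o(G^+)$, $L_0$ and the scalars $A\,o(\one)$ as elements of $\fL$. For $\delta=Q+ub_0$, the element $[\delta,\delta]=2uL_0$ is central and acts by zero on $W$. We have
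\begin{equation}\label{cartan}
[Q,o(a)]=o(Qa),\qquad [b_0,o(a)]=o(b_0a)+o(b_{-1}a).
\end{equation}
By \eqref{ope} and \eqref{cartan}, the connection
\begin{equation}\label{nablaF}
\nabla=d+u^{-1}\sum_m df(m)\,o(\ee^m)+\sum_n dg(n)\,o(\ee^n)
\end{equation}
commutes with $\delta$. It restricts to \eqref{nabla} on $V$.

The homotopies of the next lemma are those of \cite[Section 8]{Bv}.

\begin{lemma}\label{homotopy}
{\rm (a)} For a vertex $v$ of $\Delta$ there is $\rho_v\in\fL$ which does not change the index $n$ of $W_{m,n}$, such that $[Q,\rho_v]-1$ shifts $n$ by elements $n'\in\Delta^\dual$ with $v\cdot n'>0$.

{\rm (b)} For a vertex $w$ of $\Delta^\dual$ there is $\rho_w\in\fL$ with $[D_g,\rho_w]=1$ which does not change $m$ and shifts $n$ by elements $n'\in K^\dual+\RR w$ with $\deg\cdot\, n'=-1$.
\end{lemma}

\begin{proof}
By nondegeneracy, $[jv]=\sum_i h_i\sum_m f(m)(m\cdot n_i)[m]$ for large $j$ and some homogeneous $h_i\in A[K]$. Put $x=\sum_i n_i^{ferm}\ee^{-jv}h_i$, where $[m]$ is read as $\ee^m$. Then $D_fx=\one$ and $G^-_{(0)}x=0$. If $v\cdot n'=0$, the OPE of $n'^{\,ferm}\ee^{n'}$ with $x$ is regular. So $\rho_v=o(x)$ proves (a). The same formula with $M$ and $N$ interchanged proves (b).
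\end{proof}

The following lemma takes the place of strong nondegeneracy. Its combinatorial part is the usual proof of Demazure's vanishing theorem.

\begin{lemma}\label{vanish}
If $m\notin K$, then $\bigoplus_{n\in K^\dual}W_{m,n}$ is $D_g$-acyclic.
\end{lemma}

\begin{proof}
Let $\Sigma\neq\emptyset$ be the set of vertices $w$ of $\Delta^\dual$ with $m\cdot w<0$. For $I\subseteq\Sigma$ let $W^I$ be the sum of the $W_{m,n}$ over $n\in K^\dual+\RR I$. By Lemma \ref{homotopy}(b), $W^I$ is $D_g$-acyclic for $I\neq\emptyset$. It therefore suffices to show that the \v Cech complex
$$
0\to W^\emptyset\to\bigoplus_{|I|=1}W^I\to\bigoplus_{|I|=2}W^I\to\cdots
$$
is exact. We check this for each $n$, and we may assume that $m\cdot n\leq0$. If $n\in K^\dual$, we get the augmented cochain complex of the simplex on $\Sigma$, which is exact. Otherwise we get the cochain complex of this simplex relative to the subcomplex $C=\{I:n\notin K^\dual+\RR I\}$, and it is enough to see that $C$ is contractible.

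The complex $C$ is the union of the simplices on $\Sigma\cap v^\perp$, over the vertices $v$ of $\Delta$ with $v\cdot n<0$. Let $P=\{p\in K^\dual:m\cdot p\leq-1\}\subseteq N_\RR$. The closed convex sets $P\cap v^\perp$, for the same $v$, have the same nerve as these simplices. So their union is homotopy equivalent to $C$. The map
$$
p\mapsto p+\Big(\min_{v\cdot n<0}\frac{v\cdot p}{-v\cdot n}\Big)n
$$
retracts the nonempty convex set $P$ onto this union. It stays inside $P$ because $m\cdot n\leq0$.
\end{proof}

\begin{proposition}\label{compare}
Let $\widetilde W=\bigoplus_n\prod_m W_{m,n}$. The inclusions $V\subseteq W\subseteq\widetilde W$ are quasi-isomorphisms for $Q$.
\end{proposition}

\begin{proof}
Let $W'$ be $W$ or $\widetilde W$, and let $v_1,\ldots,v_l$ be the vertices of $\Delta$. Let $W'_i$ be the subcomplex given by $v_1\cdot n\geq0,\ldots,v_i\cdot n\geq0$. On $W'_{i-1}/W'_i$ the operator $[Q,\rho_{v_i}]-1$ is locally nilpotent. So $[Q,\rho_{v_i}]$ is invertible, and this quotient is acyclic.

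It remains to treat $W'_l/V$, where $n\in K^\dual$. For a fixed degree and a fixed $n\in K^\dual$ only finitely many $m\in K$ occur, so this quotient is the part with $m\notin K$. Each value of $\deg\cdot\, n\geq0$ is taken by finitely many $n$, so the quotient is $D_g$-acyclic by Lemma \ref{vanish}. Since $D_g$ raises $\deg\cdot\, n$ by one and $Q-D_g$ preserves it, the quotient is $Q$-acyclic, as in Lemma \ref{basis}.
\end{proof}

By $u$-adic completeness, it follows that $\cE=H(W[[u]],\delta)$ and $\cH=H(W((u)),\delta)$.

\begin{corollary}\label{product}
The formula $a*c=a_{(-1)}c$ defines an associative super-commutative product on $H$ with unit $\one$. It is parallel in $g$.
\end{corollary}

\begin{proof}
The space $H=H(F,Q)$ is a vertex algebra on which $T=[Q,b_{-1}]$ vanishes, and hence a super-commutative algebra. For $n\in\Delta^\dual$ the operator $o(\ee^n)=\ee^n_{(0)}$ in \eqref{nablaF} is a derivation of $F$.
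\end{proof}

For strongly nondegenerate $f$ and $g$, this is the product of \cite[Corollary 5.10]{B}. The unit is nonzero, so after shrinking $U$ we may assume that $a_1=\one$.

\section{A flat pairing}\label{pairing}
We use two general facts from \cite{Ro}, which extend results of \cite{FHL}. They hold for any integer graded conformal vertex algebra with locally nilpotent $L_1$, and they carry over to superalgebras by the sign rule. First, the adjunction of modes, given by $Y(\ee^{zL_1}(-z^{-2})^{L_0}a,z^{-1})$, is an anti-involution of the Lie algebra of modes. Hence
$$
\iota\big(u^j o(a)\big)=-(-u)^j\,o\big(\ee^{L_1}(-1)^{L_0}a\big)
$$
is an involutive automorphism of $\fL((u))$. Second, every functional on $F_0/L_1F_1$ equals $\langle\one,\cdot\,\rangle$ for a unique invariant bilinear form $\langle\,,\rangle$.

Since $L_1$ kills $q$, $G^+$, $V$ and all ground states, $\iota$ fixes the elements
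\begin{equation}\label{fixed}
\delta,\qquad u^{-1}o(a_i),\qquad u^{-1}o(\ee^m)\ \ (m\in\Delta),\qquad o(\ee^n)\ \ (n\in\Delta^\dual).
\end{equation}

Consider the functional that takes the coefficient of $n_1^{ferm}\cdots n_r^{ferm}\ee^{-2\deg}$, an element of degree $2\hat c-r$. The weight one elements of $\Fock_{-2\deg\oplus0}$ of this degree are obtained from weight zero elements by the modes $h^{bos}_{(-1)}$, $h\in M\oplus N$, and $n^{ferm}_{(-2)}$. We have $[L_1,n^{ferm}_{(-2)}]=0$, and $[L_1,h^{bos}_{(-1)}]=h^{bos}_{(0)}+2\deg\cdot\, h$ vanishes on $\Fock_{-2\deg\oplus0}$. So the functional kills $L_1F_1$ and defines an invariant form. This form is nondegenerate, because $\Fock_{M\oplus N}$ is simple, and it pairs $W_{m,n}$ with $W_{-m,-n}$.

The form identifies $\Pi=\prod_{m,n}W_{m,n}$ with the graded dual of $W$. We extend it to $\Pi((u))\times W((u))$ by changing the sign of $u$ in the first argument. Invariance then reads
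\begin{equation}\label{inv}
\langle zx,y\rangle+(-1)^{|z||x|}\langle x,\iota(z)y\rangle=0,\qquad z\in\fL((u)).
\end{equation}

We now connect $W$ to $\Pi$ by $\fL$-linear maps. For a face $\sigma$ of $K^\dual$ and $j\geq0$, let $\Pi^\sigma_j\subseteq\Pi$ consist of the elements on whose support $\deg\cdot\, n$ is bounded above and $n+j\deg^\dual\in K^\dual+\RR\sigma$. Let $\Pi'_j$ consist of the elements supported at those $n$ for which $v\cdot n\geq-j$ for some vertex $v$ of $\Delta$. An element of $\fL$ shifts $(m,n)$ by finitely many vectors. Therefore $\Pi^\sigma=\bigcup_j\Pi^\sigma_j$ and $\Pi'=\bigcup_j\Pi'_j$ are $\fL$-submodules of $\Pi$. Note that $\Pi^{\{0\}}=\widetilde W$.

\begin{lemma}\label{ishida}
The modules $\Pi'$ and $\Pi^\sigma$, $\sigma\neq\{0\}$, are $Q$-acyclic. There is an exact sequence of $\fL$-modules
$$
0\to\widetilde W\to\bigoplus_{\dim\sigma=1}\Pi^\sigma\to\cdots\to\bigoplus_{\dim\sigma=r}\Pi^\sigma\to\Pi/\Pi'\to0.
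$$
\end{lemma}

\begin{proof}
If $w\in\sigma$ is a vertex, then $\rho_w$ preserves $\Pi^\sigma_j$, and $[Q,\rho_w]-1$ lowers $\deg\cdot\, n$ by one. So $[Q,\rho_w]$ is inverted on $\Pi_j^\sigma$ by a geometric series. The complex $\Pi'_j$ has a finite filtration whose $i$-th quotient is the product over the $n$ with $v_i\cdot n\geq-j$ and $v_{i'}\cdot n<-j$ for all $i'<i$. On this quotient $[Q,\rho_{v_i}]-1$ raises $v_i\cdot n$, so a geometric series converges again. This proves the first claim.

The maps in the sequence are the inclusions, with the incidence signs of the faces, followed by the projection. For $n\in N$, the cellular complex spanned by the faces $\sigma$ with $n\in K^\dual+\RR\sigma$ is exact unless $-n$ is interior to $K^\dual$, in which case only $\sigma=K^\dual$ occurs \cite[Theorem 6.3.4]{BrH}. Applied to $n+j\deg^\dual$, this gives exactness for $\Pi^\sigma_j$ and $\Pi/\Pi'_j$. It remains to take the direct limit over $j$.
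\end{proof}

Proposition \ref{compare} and the connecting maps of Lemma \ref{ishida} give an isomorphism
\begin{equation}\label{D}
\mathsf D:H(W)\cong H(\widetilde W)\cong H(\Pi/\Pi')\cong H(\Pi)
\end{equation}
of degree $-r$. Acyclicity persists if we adjoin formal variables and perturb $Q$ by terms that vanish with them. So $\mathsf D$ is also defined for $\delta$ on power series and on Laurent series in $u$. By construction, it commutes up to the Koszul sign with the action of cocycles of $\fL$, and it commutes with \eqref{nablaF} and with specialization to points of $U$.

\begin{theorem}\label{small}
For all nondegenerate $f$ and $g$ the space $H_{f,g}$ is a graded super-commutative Frobenius algebra. Its product $*$ and its form $\eta$ are parallel in $g$, and $\eta$ is the reduction of a natural $\nabla$-flat pairing on $\cE_{f,g}$. For each $f$ there is a good splitting which is parallel over the whole space of nondegenerate $g$.
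\end{theorem}

\begin{proof}
By \eqref{fixed} and \eqref{inv}, the form $\langle\mathsf Dx,y\rangle$ is well defined on $\cE$ and is $\nabla$-flat. It has degree $-2\hat c$. Its reduction $\eta$ is perfect at every point of $U$, because $\Pi$ is dual to $W$. For a $Q$-cocycle $a\in W$, the adjoint of $o(a)$ is $o(\ee^{L_1}a)$. The elements $L_1^ja$ with $j>0$ are cocycles of nonzero weight, hence coboundaries. So multiplication by $a$ is self-adjoint, and $\eta(a,c)=\eta(\one,a*c)$. In particular $\eta$ is super-symmetric, and
$$
(x,y)=\tfrac12\Big(\langle\mathsf Dx,y\rangle(u)+(-1)^{|x||y|}\langle\mathsf Dy,x\rangle(-u)\Big)
$$
is a flat pairing with reduction $\eta$. The product is parallel by Corollary \ref{product}.

Take a section $s$ from Lemma \ref{split}. Extend it $u$-linearly to $H[u]$, and extend $\eta$ to a pairing on $H[u]$. Then $(sx,sy)=\eta(x,\Psi y)$ for an operator $\Psi\equiv1\bmod u$ of degree zero. This operator is unipotent, self-adjoint and parallel in $g$. Hence $s\Psi^{-1/2}$ is a parallel good splitting.
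\end{proof}

\section{Deformations of the differential}\label{deform}
A change of $f$ adds to $Q$ elements $o(b_{-1}\ee^m)$. We look for more general deformations in
$$
\fp=o(b_{-1}F_0)\subseteq\fL.
$$
The elements of $\fp$ are residues of fields, so they are derivations of $F$ and kill $\one$. Since $b_{-1}$ is a derivation of square zero, $\fp$ is a Lie subalgebra. It is stable under ${\rm ad}\,Q$ and ${\rm ad}\,b_0$ by \eqref{cartan}.

\begin{lemma}\label{cohom}
The ${\rm ad}\,Q$-cohomology of $\fL/\fp$ has the basis $o(a_i)$, $i\geq1$. That of $\fp$ has the basis $o(b_{-1}a_i)$, $i\geq2$.
\end{lemma}

\begin{proof}
Put $I=TF_0+b_{-1}F_0\subseteq F_1$ and $I'=(T+L_0)\bigoplus_{w\neq0}F_w$. The space $I$ is stable under $Q$ and $b_0$, so it is acyclic. Suppose that a nonzero $x\in\bigoplus_{w\neq0}F_w$ has lowest weight $w'$ and highest weight $w''$. Then $(T+L_0)x$ has nonzero components in the two different weights $w'$ and $w''+1$. So $I'\cong\bigoplus_{w\neq0}F_w$ is acyclic, and $I'\cap F_1=0$. Consequently
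$$
\fL/\fp=F/(I\oplus I'),\qquad \fp=I/TF_0.
$$
The first claim follows. For the second, the connecting map identifies the cohomology of $\fp$ with that of $TF_0\cong F_0/A\one$. It sends $o(b_{-1}a_i)$ to $Qb_{-1}a_i=Ta_i$.
\end{proof}

We call a series \emph{regular} if it contains no negative powers of $u$.

\begin{lemma}\label{obstruction}
Let $z\in\fL((u))$.

{\rm (a)} If $[\delta,z]\in\fp[[u]]$ and $z\one$ is $\delta$-exact in $W((u))$, then $z\in\fp[[u]]+[\delta,\fL((u))]$.

{\rm (b)} If $[\delta,z]$ is regular, then
$$
z=u^{-1}\sum_i c_i\,o(a_i)+\lambda+[\delta,y]+z'
$$
with $c_i\in A$, $\lambda\in u^{-2}A[u^{-1}]$, $y\in\fL((u))$ and $z'$ regular. In particular, $[\delta,z-z']\in\fp[[u]]$.
\end{lemma}

\begin{proof}
Both claims concern the ${\rm ad}\,\delta$-cohomology of a quotient of $\fL((u))$. We have $[\delta,o(a_i)]=u\,o(b_{-1}a_i)$ and $b_{-1}a_1=0$. By Lemma \ref{cohom} and $u$-adic completeness, we may replace $\fp$ by the span of the $o(b_{-1}a_i)$, and $\fL$ by the span of these elements and the $o(a_i)$. We find that the cohomology of $\fL((u))/\fp[[u]]$ is
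$$
A((u))\,o(\one)\oplus\bigoplus_{i\geq2}u^{-1}A[[u]]\,o(a_i).
$$
The chain map $z\mapsto z\one$ sends $o(a_i)$ to $a_i$, so it embeds this module into $\cH$. This is (a). Similarly, the cohomology of $\fL((u))/\fL[[u]]$ is $u^{-1}A[u^{-1}]\,o(\one)\oplus\bigoplus_{i\geq2}u^{-1}A\,o(a_i)$, which is (b).
\end{proof}

Let $t$ be a finite set of graded super-commuting variables. The word \emph{order} will refer to the order in $t$. We consider the group of exponentials of those elements of $\fL((u))[[t]]$ that have degree zero and positive order.

\begin{definition}
An element $\gamma$ of this group is \emph{admissible} if $\delta_\gamma=\gamma^{-1}\delta\gamma$ is regular. In that case $\cE_\gamma$ denotes the image of
$$
\gamma:H(W[[u]][[t]],\delta_\gamma)\to\cH[[t]].
$$
\end{definition}

\begin{lemma}\label{lift}
If $\gamma$ is admissible, then each $a_i$ lifts to a regular $\delta_\gamma$-cocycle $\tilde a_i$. The classes $\gamma\tilde a_i$ form a basis of $\cE_\gamma$ over $A[[u]][[t]]$ and a basis of $\cH[[t]]$ over $A((u))[[t]]$. Moreover, $\cE_\gamma/u\cE_\gamma$ is the cohomology of $Q_\gamma=\delta_\gamma|_{u=0}$ on $W[[t]]$.
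\end{lemma}

\begin{proof}
Let $x$ be a regular lift of $a_i$, and let $y$ be the term of lowest order in $\delta_\gamma x$. The identity $\gamma\delta_\gamma x=\delta\gamma x$ shows that $y$ is $\delta$-exact in Laurent series. Since $\cE\to\cH$ is injective, $y$ has a regular primitive, which we subtract from $x$. In the limit we get $\tilde a_i$. The inclusion of the span of the $\tilde a_i$ into $W[[u]][[t]]$ is a quasi-isomorphism modulo $(u,t)$. By completeness it is a quasi-isomorphism, and so is its reduction modulo $u$. Finally, the $\gamma\tilde a_i$ reduce at $t=0$ to a basis of $\cH$.
\end{proof}

\begin{theorem}\label{versal}
Let $t_1,\ldots,t_\mu$ have degrees $2-|a_i|$, and write $\partial_i=\partial/\partial t_i$. There is an admissible $\gamma$ with the following properties.
\begin{enumerate}
\item[(i)] The linear term of $\gamma$ is $u^{-1}\sum_i t_i\,o(a_i)$.
\item[(ii)] The operator $u\partial_i$ preserves $\cE_\gamma$, and it acts on $\cE_\gamma/(u,t)=H$ as multiplication by $a_i$.
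\item[(iii)] The pairing takes regular values on $\cE_\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (ii) we want $\delta_\gamma-\delta$ to have coefficients in $\fp$, while for (iii) we want $\gamma$ to be fixed by $\iota$. The first step reconciles these two demands.

\smallskip\noindent
\emph{Step 1. There is $\gamma=\ee^X\ee^Y$ satisfying {\rm (i)}, with $\iota X=X$ and $Y$ regular, such that $\alpha=\delta_\gamma-\delta$ lies in $\fp[[u]][[t]]$.}

Start with $X=u^{-1}\sum t_i\,o(a_i)$ and $Y=0$. This works in order one, by \eqref{cartan} and \eqref{fixed}. Suppose that the terms of $\alpha$ of order less than $l$ have coefficients in $\fp[[u]]$, and let $\alpha_l$ be the term of order $l$. Since $[\delta,\delta]$ is central, $[\delta,\alpha]+\frac12[\alpha,\alpha]=0$. So $[\delta,\alpha_l]$ has coefficients in $\fp[[u]]$. The lower terms of $\alpha$ kill $\one$, and $\gamma\alpha\one=\delta\gamma\one$, so $\alpha_l\one$ is exact. By Lemma \ref{obstruction}(a) there is $z$ of order $l$ such that $\alpha_l+[\delta,z]$ has coefficients in $\fp[[u]]$.

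Write $z=z^++z^-$ with $\iota z^\pm=\pm z^\pm$. The element $\ee^{-X}\delta\ee^X=\ee^Y\delta_\gamma\ee^{-Y}$ is fixed by $\iota$, and its term of order $l$ differs from $\alpha_l$ by a regular element. Hence $[\delta,z^-]$ is regular. Lemma \ref{obstruction}(b) gives a regular $z'$ such that $[\delta,z^--z']$ has coefficients in $\fp[[u]]$. Replace $X$ by $X+z^+$ and $Y$ by $Y+z'$. This adds $[\delta,z]-[\delta,z^--z']$ to $\alpha_l$ and completes the induction.

\smallskip\noindent
\emph{Step 2. This $\gamma$ satisfies {\rm (iii)}.}

The element $\ee^X$ is admissible and $\cE_\gamma=\cE_{\ee^X}$. The construction \eqref{D} applies to the regular differential $\ee^{-X}\delta\ee^X$ on power series in $u$ and $t$. Let $\mathsf D'$ be the resulting isomorphism. All the maps involved are $\fL$-linear, so $\mathsf D\ee^Xx=\ee^X\mathsf D'x$ for a regular cocycle $x$. By \eqref{inv}, $\ee^X$ preserves $\langle\,,\rangle$. Thus for regular cocycles $x$ and $y$ the value $\langle\mathsf D\ee^Xx,\ee^Xy\rangle=\langle\mathsf D'x,y\rangle$ is regular. Note that the pairing on $\cE_\gamma$ is perfect, since it reduces to $\eta$.

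\smallskip\noindent
\emph{Step 3. Property {\rm (ii)} holds up to scalars.}

Since $\alpha$ comes from weight one, \eqref{cartan} gives
$$
[\delta_\gamma,o(\tilde a_j)]=o(\delta_\gamma\tilde a_j)+u\,o(b_{-1}\tilde a_j)=u\,o(b_{-1}\tilde a_j).
$$
So $u^{-1}o(\tilde a_j)$ has a regular bracket with $\delta_\gamma$. The same is true of $\gamma^{-1}\partial_i\gamma$, for which the bracket is $\pm\partial_i\delta_\gamma$. Apply Lemma \ref{obstruction}(b) to the term of lowest order in $\gamma^{-1}\partial_i\gamma$. Subtract the resulting expression, with $a_j$ and $\delta$ replaced by $\tilde a_j$ and $\delta_\gamma$, and repeat. This yields
$$
\gamma^{-1}\partial_i\gamma=u^{-1}o(c_i)+\lambda_i+[\delta_\gamma,y_i]+z_i.
$$
Here $c_i$ is an $A[[t]]$-linear combination of the $\tilde a_j$, $\lambda_i\in u^{-2}A[u^{-1}][[t]]$, and $z_i$ is regular. By (i) we may take $c_i=a_i$ and $\lambda_i=0$ at $t=0$. For a regular $\delta_\gamma$-cocycle $x$ we obtain, in cohomology,
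$$
u(\partial_i-\lambda_i)\gamma x=\gamma\big(o(c_i)x+u(\partial_i+z_i)x\big).
$$
So $u(\partial_i-\lambda_i)$ preserves $\cE_\gamma$ and acts on $\cE_\gamma/u\cE_\gamma$ as $o(c_i)$.

\smallskip\noindent
\emph{Step 4. Removal of the scalars.}

We have $[o(c_i),o(c_j)]=\sum_{l\geq0}(-1)^l o((c_i)_{(l)}c_j)$, with finitely many terms in each order once $u=0$. The operator $Q_\gamma$ is a derivation of $F[[t]]$ of square zero. So at $u=0$ the element $(c_i)_{(l)}c_j$ is a $Q_\gamma$-cocycle of weight $-l-1$. Since $F_{-l-1}$ is $Q$-acyclic, this cocycle has a primitive of the same order. Hence the $o(c_i)$ super-commute on $\cE_\gamma/u\cE_\gamma$. It follows that the scalar
$$
[u(\partial_i-\lambda_i),u(\partial_j-\lambda_j)]=-u^2\big(\partial_i\lambda_j-(-1)^{|t_i||t_j|}\partial_j\lambda_i\big)
$$
maps $\cE_\gamma$ into $u\cE_\gamma$. It contains no positive powers of $u$, so it vanishes by Lemma \ref{lift}. Thus $\lambda_i=\partial_i\lambda$ for some $\lambda\in u^{-2}A[u^{-1}][[t]]$ of degree zero and order at least two.

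Pick $x,y\in\cE_\gamma$ with $(x,y)=1$ and apply $u\partial_i$. Steps 2 and 3 show that $u(\lambda_i(u)+\lambda_i(-u))$ is regular, and therefore zero. So $\lambda$ is odd in $u$, and $\ee^{-\lambda}$ preserves the pairing. The element $\ee^{-\lambda}\gamma$ has all three properties.
\end{proof}

We call an admissible $\gamma$ with properties (i)--(iii) \emph{versal}. The specialization of a versal element to a point of $U$ is versal, by Lemma \ref{lift}.

\begin{proposition}\label{universal}
Let $A=\CC$, let $\gamma$ be versal, and let $\gamma'$ be an admissible element in variables $t'$. Then
$\cE_{\gamma'}=\ee^\lambda\cE_{\varphi(\gamma)}$
for a graded local homomorphism $\varphi:\CC[[t]]\to\CC[[t']]$ and some $\lambda\in u^{-2}\CC[u^{-1}][[t']]$ without constant term. If $u\,\partial/\partial t'_j$ preserves $\cE_{\gamma'}$, then $\partial\lambda/\partial t_j'=0$.
\end{proposition}

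\begin{proof}
We solve $\gamma'=\ee^{[\delta,y]}\ee^\lambda\varphi(\gamma)\ee^Y$, with $Y$ regular, order by order. Both sides are admissible. So if they agree below order $l$, their difference $z$ in order $l$ has $[\delta,z]$ regular. By (i), the four terms in Lemma \ref{obstruction}(b) can be absorbed into $\varphi$, $\lambda$, $y$ and $Y$ respectively. The factor $\ee^{[\delta,y]}$ acts trivially on $\cH[[t']]$, which gives the first claim.

The operator $u\,\partial/\partial t'_j$ preserves $\cE_{\varphi(\gamma)}$ by (ii) and the chain rule. If it also preserves $\cE_{\gamma'}$, then $u\,\partial\lambda/\partial t'_j$ is regular, hence zero.
\end{proof}

\section{Frobenius manifolds and GKZ hypergeometric system}\label{frob}

\begin{theorem}\label{main}
Let $f_0$ and $g_0$ be nondegenerate. Every good splitting $s$ canonically determines a formal Frobenius manifold $\Phi$ of charge $\hat c$ on $H=H_{f_0,g_0}$ and a holomorphic germ $\tau:(\CC^\Delta,f_0)\to(H^2,0)$ with the following properties.
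\begin{enumerate}
\item All partial derivatives of $\Phi$, composed with $\tau$, converge in a common neighborhood of $f_0$.
\item The product $\circ$ at the origin is $*$. For $(f,g)$ near $(f_0,g_0)$, the algebra $(H,\circ_{\tau(f)})$ is isomorphic to $(H_{f,g},*)$.
\item The splitting $s$ extends to an isomorphism from the pullback under $(f,g)\mapsto\tau(f)$ of $H[u]$, with its Dubrovin connection and form $\eta$, to $\cE$, with its connection $\nabla$ and pairing.
\item If $g_0$ moves and $s$ is parallel, then $\Phi$ and $\tau$ are parallel. In particular, for the splittings of Theorem \ref{small} the potential is invariant under the monodromy in $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct $\Phi$ by the method of \cite{Ba}. Use $s$ to identify $\cE_{f_0,g_0}$ with $H[u]$ and $\cH$ with $H[u^{\pm1}]$, and put $\cH_-=u^{-1}H[u^{-1}]$. Let $\gamma_0$ be versal for the point $(f_0,g_0)$. The decomposition $\cH[[t]]=\cE_{\gamma_0}\oplus\cH_-[[t]]$ holds because it holds at $t=0$. So for $a\in H$ there is a unique $S_0(a)\in\cE_{\gamma_0}$ congruent to $a$ modulo $\cH_-[[t]]$. Write
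$$
S_0(\one)=\one+u^{-1}\sum_i\tau_ia_i+O(u^{-2}).
$$
By (ii), $\tau_i=t_i$ to first order, and we use the $\tau_i$ as coordinates on $H$. By (ii) and the uniqueness of $S_0$,
\begin{equation}\label{S}
u\partial_aS_0(\one)=S_0(a),\qquad u\partial_aS_0(b)=S_0(a\circ b)
\end{equation}
for certain $a\circ b\in H[[\tau_1,\ldots,\tau_\mu]]$. Hence $\circ$ is super-commutative with unit $\one$. The expression
$$
u^2\partial_a\partial_bS_0(c)=S_0\big(a\circ(b\circ c)+u\,\partial_a(b\circ c)\big)
$$
is super-symmetric in $a$ and $b$. So $\circ$ is associative and $\partial_a(b\circ c)$ is super-symmetric.

Since $s$ is good, $(S_0b,S_0c)-\eta(b,c)$ contains only negative powers of $u$. It is regular by (iii), so it vanishes. Differentiating this identity, we see that $\eta(a\circ b,c)$ is totally super-symmetric. By the Poincar\'e lemma it equals $\partial_a\partial_b\partial_c\Phi$ for a unique $\Phi$ of order at least three. The construction is graded, so $\Phi$ has degree $6-2\hat c$. By Proposition \ref{universal}, another versal element, for the same or another basis $(a_i)$, changes $\cE_{\gamma_0}$ only by a substitution in $t$. So $S_0$ and $\Phi$, as formal functions on $H$, depend only on $s$.

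We now vary the coefficient functions. Let $\gamma$ be versal over $\cO(U)$, where $U$ contains $(f_0,g_0)$, and take for $\gamma_0$ its specialization. Put $x=f-f_0$, $y=g-g_0$ and
$$
\kappa=\exp\Big(u^{-1}\sum_m x(m)\,o(\ee^m)+\sum_n y(n)\,o(\ee^n)\Big).
$$
Since $\Delta\cdot\Delta^\dual\geq0$, the modes in the exponent commute with each other and with the terms of $D_f$ and $D_g$. By \eqref{ope} and \eqref{cartan}, we get $\kappa^{-1}\delta_{f_0,g_0}\kappa=\delta_{f,g}$. Also $d\circ\kappa=\kappa\circ\nabla$, so $\kappa$ induces on cohomology the Taylor series of parallel transport to $(f_0,g_0)$.

Expand $\gamma$ in $x$ and $y$. Then $\kappa\gamma$ is an admissible element in the variables $(x,y,t)$ for the point $(f_0,g_0)$. By Proposition \ref{universal}, $\cE_{\kappa\gamma}=\ee^\lambda\cE_{\varphi(\gamma_0)}$, and $\lambda$ does not depend on $t$ because $\gamma$ satisfies (ii). At $t=0$ the same argument applies to $x$ and $y$, since $u\nabla$ preserves $\cE$. Therefore $\lambda=0$.

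The module $\cE_{\kappa\gamma}$ is spanned by the parallel transports of the classes $\gamma\tilde a_i$. Their Taylor coefficients in $t$ are holomorphic on a polydisc $B\subseteq U$ centered at $(f_0,g_0)$. At $t=0$, being complementary to $\cH_-$ is an open condition in each degree, and it is automatic in all but finitely many degrees. So after shrinking $B$ we can define $S(a)\in\cE_{\kappa\gamma}$, congruent to $a$ modulo $\cH_-$, with coefficients in $\cO(B)[[t]]$. Let $\hat\tau(f,g,t)$ be the coefficient of $u^{-1}$ in $S(\one)$. Uniqueness gives $S=\varphi(S_0)$, that is,
\begin{equation}\label{pull}
S(f,g,t)=S_0\big(\hat\tau(f,g,t)\big)
\end{equation}
as power series in $(x,y,t)$.

Define $\tau(f)=\hat\tau(f,g,0)$. It lies in $H^2$ by homogeneity. It is independent of $g$, because $\nabla$ preserves $\cE$ in the $g$ directions. After shrinking $B$, the components of $t'=\hat\tau-\tau(f)$ can be used in place of $t$ over $\cO(B)$. Then \eqref{pull} says that $S_0(\tau(f)+t')$ has coefficients in $\cO(B)[[t']]$. Together with \eqref{S}, this proves (1) for the derivatives of order at least three. The remaining ones follow by integration.

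At $t=0$, the map $S$ followed by parallel transport is an isomorphism $H[u]\to\cE_{f,g}$. By \eqref{S}, \eqref{pull} and $(S_0b,S_0c)=\eta(b,c)$, it satisfies (3). Let $\bar S:H\to H_{f,g}$ be its reduction modulo $u$. Define a linear isomorphism $\psi:H_{f,g}\to H$ by $\psi(a_i)=\partial_i\hat\tau|_{t=0}$. Applying $u\partial_i$ to \eqref{pull} and using (ii), we get
$$
a*\bar S(b)=\bar S\big(\psi(a)\circ_{\tau(f)}b\big).
$$
Hence $\psi$ is an isomorphism of algebras. It is the identity at $(f_0,g_0)$, which proves (2).

Finally, set $f=f_0$. Parallel transport in $g$ preserves $\cE$, $\one$ and the pairing. So $S(f_0,g,t)$, written in the coordinates $t'$, is the transport of the operator $S_0$ attached to $(f_0,g)$ and the transported splitting. By \eqref{pull} it is independent of $g$. Thus $\Phi$ is parallel near every point. The same holds for $\tau$, since $\hat\tau(f,g,0)$ is independent of $g$. This proves (4).
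\end{proof}

\begin{corollary}\label{conv}
Suppose that $H^i=0$ for $i<0$, that $H^0=\CC\one$, and that $H^2$ lies in the summand $\theta=K$ of \eqref{sum}. Then $\Phi$ converges. These conditions hold if $\deg\cdot\deg^\dual=1$, $\hat c\geq3$, and there is no face with $\dim\theta^*=2$ such that $\theta^\circ\cap\Delta$ and $(\theta^*)^\circ\cap\Delta^\dual$ are both nonempty.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(3), the derivative $\partial\tau/\partial f(m)$ at $f_0$ is the class of $[m]\one=[(m+\deg)\oplus0]\otimes1$. These classes span the degree $2$ part of the summand $\theta=K$. So $\tau$ is a submersion onto $H^2$, and by Theorem \ref{main}(1) every Taylor coefficient of $\Phi$ in the directions transverse to $H^2$ converges. The coordinate along $\one$ occurs only in cubic terms. The other coordinates of positive degree are odd. By homogeneity, only finitely many transverse coefficients are nonzero.

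If $\deg\cdot\deg^\dual=1$, the part of the $\theta$ summand with $m\cdot\deg^\dual=i$ has degree $2i-2+\dim\theta^*$. For $\theta=\{0\}$ this is $\hat c$, and otherwise $i\geq1$. The space $\widehat{R_1(g,\theta^*)}$ vanishes if $\theta^*$ is a ray, or a two-dimensional cone without interior points of $\Delta^\dual$. This gives the second claim.
\end{proof}

\section{Concluding remarks and open questions}\label{last}
The splitting affects only the flat structure. The family $\cE_\gamma$ is determined by $(f,g)$ up to a change of the variables $t$. The product of two vector fields is determined by composing their actions on $\cE_\gamma/u\cE_\gamma$.

The most natural strengthening of Theorem \ref{main} would be the convergence of $\Phi$ for all cones, which we have not proved. The main difficulty lies in the degree $2$ classes with $\theta\neq K$, the non-polynomial deformations. In these directions Theorem \ref{versal} is an infinite induction for which we have no estimates.

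When $X_f$ has a smooth crepant resolution, one expects $\Phi$ to be one of the potentials of \cite{BK,Ba}. For a splitting that comes from a point of maximal degeneration, one expects it to be the genus zero Gromov-Witten potential of a crepant orbifold resolution of $X_g^\dual$. Theorem \ref{main}(4) would then express deformation invariance. Neither identification is proved here. It would also be useful to compare the pairing of Section \ref{pairing} with the explicit duality of better-behaved GKZ systems in \cite{BHan}.

\end{document}
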